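# A Direct Proof of Unambiguous Acceptance for Thin Coalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chernev, Cîrstea, Hansen and Kupke showed that, over thin coalgebras for an analytic functor, every parity automaton is equivalent to an unambiguous one. We give a short proof that uses no algebras, ranks, normal forms or functor derivatives. The new automaton guesses, at each node, the set of states from which the old one has a run, and tests the guess at nodes and along infinite paths. If a wrong guess passed these tests, its errors would branch into uncountably many paths. The only substantial result we import is determinisation for infinite words.

## 1 Introduction

**Background and Motivation.** An automaton is unambiguous if no input has two accepting runs. This property is needed in the coalgebraic approach to quantitative model checking of [8], but some regular tree languages have no unambiguous automaton [4]. The obstacle disappears on *thin* trees, which have only countably many infinite branches [3, 1, 12]. Chernev, Cîrstea, Hansen and Kupke [5] extended this result to thin coalgebras for analytic functors, whose successors may have symmetries.

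These proofs go through algebra and the inductive structure of thin trees or behaviours. In [5], an automaton is translated into a coherent algebra, which is equipped with an $\omega$-semigroup and then translated back. Correctness rests on the normal forms and the initiality theorem of [6] (see also [7]), and on recursive coalgebras.

**Contributions.**

- We prove the main theorem of [5] directly from the definitions (Theorem 6.1). Thinness is used once, in an elementary lemma on sets of nodes (Lemma 4.3), which replaces the whole inductive theory.
- The proof treats parity and prefix-agnostic acceptance together. It also drops the finiteness assumption on the functor in [5], and so covers, for example, unbounded bags.

The plan of guessing a consistent marking and showing it to be unique is due to the work on thin trees [1, 12]; see [2] for later developments. The operations in Section 5 are concrete versions of those of the automaton algebra of [5, 12], and testing only tails of paths is adapted from [5]. The product with a deterministic word automaton is standard [10]. Lemma 4.3 is a form of the classical fact that a non-empty countable closed set of branches has an isolated point. Our contribution is to apply that fact to the errors of a marking, which makes the algebraic laws and the transfinite induction unnecessary.

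Section 3 reduces coalgebraic runs to labellings of a tree. Section 4 shows that a thin tree has exactly one marking, and Section 5 builds an automaton whose runs are markings. Section 6 derives the theorem.

## 2 Preliminaries

### 2.1 Automata on Infinite Words

Let $Q$ be finite. A set $\mathit{Acc}\subseteq Q^\omega$ is *prefix-agnostic* if adding or deleting a finite prefix never affects membership. It is a *parity condition* if, for some $\Omega\colon Q\to\omega$, it consists of the sequences $(q_n)_n$ with $\limsup_n\Omega(q_n)$ even. Every parity condition is prefix-agnostic.

A *deterministic word automaton* $(D,\cdot,d_I,\mathit{Acc}_D)$ over a finite alphabet $\Sigma$ has a finite state set $D$. It accepts $a_0a_1\ldots$ if the sequence given by $d_0=d_I$ and $d_{n+1}=d_n\cdot a_n$ lies in $\mathit{Acc}_D$. A language is *$\omega$-regular* if a nondeterministic parity word automaton accepts it.

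**Theorem 2.1** (Büchi, McNaughton; see [11, 9]). *The $\omega$-regular languages are closed under Boolean operations and under $L\mapsto\Sigma^*L$. Each of them is accepted by a deterministic parity word automaton.*

### 2.2 Analytic Functors and Thin Coalgebras

We fix an *analytic functor* $FX=\bigsqcup_{i\in I}X^{U_i}/H_i$. Here $I$ is any set, $U_i$ is finite, and $H_i$ is a group of permutations of $U_i$. Elements of $FX$ are written $[i,\phi]$ with $\phi\colon U_i\to X$, where $\phi$ is identified with $\phi\circ\sigma$ for all $\sigma\in H_i$. On maps, $Ff[i,\phi]=[i,f\circ\phi]$.

A *pointed $F$-coalgebra* $(X,\xi,x_I)$ consists of a map $\xi\colon X\to FX$ and a root $x_I\in X$. A *morphism* to $(X',\xi',x_I')$ is a root-preserving map $f$ with $\xi'\circ f=Ff\circ\xi$. If $\xi(x)=[i,\phi]$, we draw $|\phi^{-1}(y)|$ edges from $x$ to each $y$, and call the elements of $\mathrm{Im}(\phi)$ the *successors* of $x$. The coalgebra is *reachable* if every state can be reached from the root in this multigraph. It is *thin* if only countably many infinite paths start at each state.

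## 3 Runs and Tree Runs of F-Automata

We use the definitions of [5]. An *$F$-automaton* $\mathcal A=(Q,\delta,Q_I,\mathit{Acc})$ has a finite state set $Q$, transitions $\delta\colon Q\to\mathcal P(FQ)$, initial states $Q_I\subseteq Q$ and an acceptance condition $\mathit{Acc}\subseteq Q^\omega$. Given a pointed coalgebra $(X,\xi,x_I)$, let $F_{X,Q}$ be the functor $Y\mapsto FY\times X\times Q$. It is again analytic, and so has a final coalgebra.

**Definition 3.1.** A *pre-run* of $\mathcal A$ on $(X,\xi,x_I)$ is a reachable pointed $F_{X,Q}$-coalgebra $(R,\langle\rho_F,\rho_X,\rho_Q\rangle,r_I)$ such that:

- (R1) $\rho_X$ is a morphism from $(R,\rho_F,r_I)$ to $(X,\xi,x_I)$;
- (R2) $F\rho_Q(\rho_F(r))\in\delta(\rho_Q(r))$ for all $r\in R$;
- (R3) $(\rho_Q(r_n))_n\in\mathit{Acc}$ for every infinite path $(r_n)_n$ from $r_I$.

It is *accepting* if $\rho_Q(r_I)\in Q_I$, and it is a *run* if it is a subcoalgebra of the final $F_{X,Q}$-coalgebra. The automaton *accepts* $(X,\xi,x_I)$ if it has an accepting run on it, and is *unambiguous* on it if it has at most one.

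We now unravel $(X,\xi,x_I)$ into a tree $T$, whose nodes $t$ are words carrying states $x_t\in X$. The root $\varepsilon$ carries $x_I$. At each node $t$, choose a representative $\xi(x_t)=[i_t,\phi_t]$, and give $t$ one child $tu$ for each $u\in U_{i_t}$, with $x_{tu}=\phi_t(u)$. The tree $T$ stays fixed from now on. For a map $\lambda$ defined on the children of $t$, we write $\bar\lambda_t$ for $u\mapsto\lambda(tu)$.

A *ray* is an infinite sequence of nodes, each a child of the previous one. A *branch* is a ray starting at $\varepsilon$. Branches correspond bijectively to infinite paths from $x_I$, so there are countably many if the coalgebra is thin.

**Definition 3.2.** A *tree run from $t$* is a map $\lambda$ from the subtree rooted at $t$ to $Q$ such that $[i_{t'},\bar\lambda_{t'}]\in\delta(\lambda(t'))$ at every node $t'$ of that subtree, and every ray starting at $t$ is mapped to a sequence in $\mathit{Acc}$. It is *accepting* if $t=\varepsilon$ and $\lambda(\varepsilon)\in Q_I$.

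**Lemma 3.3.** *For every $F$-automaton, there is a surjection from its accepting tree runs on $T$ onto its accepting runs on $(X,\xi,x_I)$.*

*Proof.* Let $f\colon R\to R'$ be a morphism of reachable pointed $F_{X,Q}$-coalgebras. It maps the successors of each $r$ onto those of $f(r)$. Hence $f$ is surjective, and the paths from the root of $R'$ are exactly the images of the paths from the root of $R$. Moreover, each of $\rho_X$, $\rho_Q$, $F\rho_X\circ\rho_F$ and $F\rho_Q\circ\rho_F$ has the same value at $r$ as its counterpart in $R'$ has at $f(r)$. Therefore
$$R\text{ is an accepting pre-run}\iff R'\text{ is an accepting pre-run.}\tag{1}$$

Any $\lambda\colon T\to Q$ makes $T$ a reachable pointed $F_{X,Q}$-coalgebra $T^\lambda$, with structure $t\mapsto([i_t,u\mapsto tu],x_t,\lambda(t))$. Condition (R1) holds by construction, while (R2) and (R3) say that $\lambda$ is a tree run. We send an accepting tree run $\lambda$ to the image of $T^\lambda$ in the final coalgebra, which is an accepting run by (1).

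For surjectivity, let $R$ be an accepting run. We define $f\colon T\to R$ with $\rho_X(f(t))=x_t$ recursively, starting from $f(\varepsilon)=r_I$. By (R1), $F\rho_X(\rho_F(f(t)))=[i_t,\phi_t]$. After permuting positions by an element of $H_{i_t}$, we can thus write $\rho_F(f(t))=[i_t,\psi]$ with $\rho_X\circ\psi=\phi_t$. Put $f(tu)=\psi(u)$. For $\lambda=\rho_Q\circ f$, the map $f$ is a morphism $T^\lambda\to R$. By (1), $\lambda$ is an accepting tree run. Since $f$ is onto a subcoalgebra of the final coalgebra, $\lambda$ is sent to $R$. ∎

## 4 From Automata to Markings

**Assumption.** From here on, $\mathcal A=(Q,\delta,Q_I,\mathit{Acc})$ is an $F$-automaton with prefix-agnostic $\mathit{Acc}$.

The labelling we want to guess is
$$\tau\colon T\to\mathcal P(Q),\qquad \tau(t)=\{\lambda(t)\mid\lambda\text{ is a tree run of }\mathcal A\text{ from }t\}.$$

To test a guess, we recompute it along a *spine*, by which we mean a single node or a ray. The *top* of a spine $P$ is its first node. Its *border* $\partial P$ consists of the children of nodes of $P$ that are not themselves in $P$.

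**Definition 4.1.** Let $\mu\colon T\to\mathcal P(Q)$ and let $P$ be a spine with top $t_0$. We write $\mathrm{val}_\mu(P)$ for the set of states $\lambda(t_0)$, where $\lambda\colon P\cup\partial P\to Q$ ranges over the maps such that:

- (a) $[i_t,\bar\lambda_t]\in\delta(\lambda(t))$ for all $t\in P$;
- (b) $\lambda(t)\in\mu(t)$ for all $t\in\partial P$;
- (c) if $P$ is a ray $(t_n)_n$, then $(\lambda(t_n))_n\in\mathit{Acc}$.

We call $P$ *$\mu$-correct* if $\mu(t_0)=\mathrm{val}_\mu(P)$. We call $\mu$ a *marking* if every single node is $\mu$-correct and every ray has a $\mu$-correct tail.

Note that $\mathrm{val}_\mu(P)$ depends only on the values of $\mu$ on $\partial P$.

**Proposition 4.2 (Existence of Markings).** *Every spine is $\tau$-correct. In particular, $\tau$ is a marking.*

*Proof.* Let $P$ have top $t_0$. Since $\mathit{Acc}$ is prefix-agnostic, a tree run from $t_0$ restricts to a tree run from each border node. Its restriction to $P\cup\partial P$ therefore satisfies (a)–(c) for $\tau$. Thus $\tau(t_0)\subseteq\mathrm{val}_\tau(P)$.

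Conversely, let $\lambda$ satisfy (a)–(c) for $\tau$. For each $t\in\partial P$, use (b) to choose a tree run from $t$ with value $\lambda(t)$ at $t$. The subtree at $t_0$ is partitioned into $P$ and the subtrees at the border nodes, so these runs extend $\lambda$ to all of it. The extension respects $\delta$ at every node. A ray from $t_0$ either equals $P$ or has a tail starting at a border node. Its sequence of states is in $\mathit{Acc}$, by (c) in the first case and because $\mathit{Acc}$ is prefix-agnostic in the second. Hence $\lambda(t_0)\in\tau(t_0)$. ∎

**Lemma 4.3.** *If $T$ has countably many branches, then every non-empty $E\subseteq T$ contains a spine $P$ with $\partial P\cap E=\emptyset$.*

*Proof.* Suppose that every spine contained in $E$ has a border node in $E$. For single nodes, this says that every node of $E$ has a child in $E$. So every $t\in E$ is the top of a ray $P\subseteq E$. This ray has a border node in $E$, and that node has a sibling in $P$. Thus every $t\in E$ has two incomparable descendants in $E$. Iterating, we embed the full binary tree in $T$ and obtain $2^{\aleph_0}$ branches. ∎

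**Proposition 4.4 (Uniqueness of Markings).** *If $(X,\xi,x_I)$ is thin, then $\tau$ is the only marking.*

*Proof.* Let $\mu$ be a marking, and suppose that $E=\{t\mid\mu(t)\neq\tau(t)\}$ is non-empty. By Lemma 4.3, there is a spine $P\subseteq E$ on whose border $\mu$ and $\tau$ agree. We may assume that $P$ is $\mu$-correct, since passing to a tail of a ray only shrinks $P$ and $\partial P$. By Proposition 4.2, its top $t_0$ satisfies
$$\mu(t_0)=\mathrm{val}_\mu(P)=\mathrm{val}_\tau(P)=\tau(t_0).$$
This contradicts $t_0\in E$. ∎

**Example 4.5.** Take $FX=X+X^2$, $Q=\{q\}$, $\delta(q)=FQ$ and $\mathit{Acc}=Q^\omega$, so that $\tau$ is constantly $\{q\}$. Let $\mu$ be constantly $\emptyset$. If $T$ is a single ray, then $\mu$ passes every node test and is rejected only by the ray test. If $T$ is the full binary tree, then every spine has a border node, so $\mu$ passes all tests. Thus neither the ray test nor thinness can be omitted from Proposition 4.4.

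## 5 From Markings to Automata

We first express $\mathrm{val}_\mu$ through data that an automaton can read. For $i\in I$, $s\colon U_i\to\mathcal P(Q)$, $u\in U_i$ and relations $M_n\subseteq Q\times Q$, put
$$\begin{aligned}
\mathrm{pre}(i,s)&=\{q\mid [i,\psi]\in\delta(q)\text{ for some }\psi\text{ with }\psi(v)\in s(v)\text{ for all }v\},\\
\mathrm{rel}(i,s,u)&=\{(q,\psi(u))\mid [i,\psi]\in\delta(q)\text{ and }\psi(v)\in s(v)\text{ for all }v\neq u\},\\
\mathrm{win}(M_0M_1\ldots)&=\{q_0\mid (q_n)_n\in\mathit{Acc}\text{ and }(q_n,q_{n+1})\in M_n\text{ for all }n\}.
\end{aligned}$$

For a single node $t$, we have $\mathrm{val}_\mu(t)=\mathrm{pre}(i_t,\bar\mu_t)$. For a ray $P=(t_n)_n$ with $t_{n+1}=t_nu_n$, we have
$$\mathrm{val}_\mu(P)=\mathrm{win}(M_0M_1\ldots),\qquad\text{where }M_n=\mathrm{rel}(i_{t_n},\bar\mu_{t_n},u_n).$$
Indeed, a map $\lambda$ as in Definition 4.1 amounts to a sequence $(q_n)_n\in\mathit{Acc}$ together with, for each $n$ separately, a witness $\psi=\bar\lambda_{t_n}$ of $(q_n,q_{n+1})\in M_n$.

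We call $(\mu(t_n),M_n)_n$ the *trace* of $\mu$ along $P$. It is a word over the finite alphabet $\Sigma=\mathcal P(Q)\times\mathcal P(Q\times Q)$. Let
$$K=\{(S_n,M_n)_n\in\Sigma^\omega\mid S_m=\mathrm{win}(M_mM_{m+1}\ldots)\text{ for infinitely many }m\}.$$
Rays are exactly the tails of branches. Hence $\mu$ is a marking if and only if
$$\mu(t)=\mathrm{pre}(i_t,\bar\mu_t)\text{ for all }t,\quad\text{and the trace of }\mu\text{ along every branch is in }K.\tag{2}$$

**Lemma 5.1.** *Some deterministic word automaton $\mathcal D=(D,\cdot,d_I,\mathit{Acc}_D)$ with prefix-agnostic $\mathit{Acc}_D$ accepts $K$. If $\mathit{Acc}$ is a parity condition, then $\mathit{Acc}_D$ can be chosen to be one.*

*Proof.* The language $K$ is prefix-agnostic. So in general we can take $D=\Sigma$, $d\cdot a=a$, any $d_I$, and $\mathit{Acc}_D=K$.

Now let $\mathit{Acc}$ be a parity condition. For each $q$, the words with $q\in\mathrm{win}(M_0M_1\ldots)$ form an $\omega$-regular language. It is accepted by the automaton with states $Q$ and condition $\mathit{Acc}$ that starts in $q$ and, on a letter $(S,M)$, moves along any pair in $M$. The language $L$ defined by $S_0=\mathrm{win}(M_0M_1\ldots)$ is a Boolean combination of these languages and tests on the first letter. Finally, $K=\neg(\Sigma^*\neg(\Sigma^*L))$, where $\neg$ denotes complement. Theorem 2.1 gives $\mathcal D$. ∎

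The new automaton guesses $\mu$, checks the first half of (2) in its transitions, and runs $\mathcal D$ down every branch.

**Definition 5.2.** The *marking automaton* $\mathcal A'=(Q',\delta',Q_I',\mathit{Acc}')$ is given by:

- $Q'=\mathcal P(Q)\times D$ and $Q_I'=\{(S,d_I)\mid S\cap Q_I\neq\emptyset\}$;
- $\mathit{Acc}'=\{(S_n,d_n)_n\mid(d_n)_n\in\mathit{Acc}_D\}$;
- for $s\colon U_i\to\mathcal P(Q)$ and $e\colon U_i\to D$, we have $[i,\langle s,e\rangle]\in\delta'(S,d)$ if and only if
$$S=\mathrm{pre}(i,s)\quad\text{and}\quad e(u)=d\cdot(S,\mathrm{rel}(i,s,u))\text{ for all }u\in U_i.\tag{3}$$

Condition (3) does not depend on the representative $\langle s,e\rangle$. For $\sigma\in H_i$, substituting $\psi\circ\sigma$ for $\psi$ gives $\mathrm{pre}(i,s\circ\sigma)=\mathrm{pre}(i,s)$ and $\mathrm{rel}(i,s\circ\sigma,u)=\mathrm{rel}(i,s,\sigma(u))$. So (3) holds for $\langle s\circ\sigma,e\circ\sigma\rangle$ exactly when it holds for $\langle s,e\rangle$.

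**Proposition 5.3.** *The accepting tree runs of $\mathcal A'$ on $T$ are in bijection with the markings $\mu$ such that $\mu(\varepsilon)\cap Q_I\neq\emptyset$.*

*Proof.* By (3), a map $\langle\mu,\kappa\rangle\colon T\to\mathcal P(Q)\times D$ starts in $Q_I'$ and respects $\delta'$ exactly when $\mu(\varepsilon)\cap Q_I\neq\emptyset$, the first half of (2) holds, and
$$\kappa(\varepsilon)=d_I,\qquad\kappa(tu)=\kappa(t)\cdot(\mu(t),\mathrm{rel}(i_t,\bar\mu_t,u))\quad\text{for all nodes }tu.$$
For each $\mu$, these equations define exactly one $\kappa$. Along a branch, $\kappa$ lists the states of $\mathcal D$ on the trace of $\mu$. Thus all branches satisfy $\mathit{Acc}'$ exactly when the second half of (2) holds. The bijection is $\langle\mu,\kappa\rangle\mapsto\mu$. ∎

## 6 Combining the Two Steps

**Theorem 6.1.** *Let $F$ be an analytic functor and $\mathcal A$ an $F$-automaton with prefix-agnostic acceptance. There is an $F$-automaton $\mathcal A'$ with prefix-agnostic acceptance such that:*

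1. *$\mathcal A$ and $\mathcal A'$ accept the same thin pointed $F$-coalgebras;*
2. *$\mathcal A'$ is unambiguous on every thin pointed $F$-coalgebra.*

*If $\mathcal A$ is a parity automaton, then $\mathcal A'$ can be chosen to be a parity automaton.*

*Proof.* Let $\mathcal A'$ be the marking automaton, whose definition involves only $\mathcal A$. By Lemma 5.1, its acceptance condition is of the required kind.

Let $T$ be the unravelling of a thin pointed coalgebra. By Propositions 4.2 and 4.4, $\tau$ is the one and only marking of $T$. By Proposition 5.3, $\mathcal A'$ has exactly one accepting tree run if $\tau(\varepsilon)\cap Q_I\neq\emptyset$, and none otherwise. By the definition of $\tau$, this condition says that $\mathcal A$ has an accepting tree run. Applying Lemma 3.3 to both automata gives the first claim, and applying it to $\mathcal A'$ gives the second. ∎

## 7 Conclusion

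Unambiguous acceptance of thin coalgebras comes down to two facts: runs can be cut and glued along a spine, and a non-empty set of nodes of a thin tree contains a spine whose border avoids it. The symmetries of the functor enter only in Lemma 3.3 and in the invariance of (3).

The state set of $\mathcal A'$ depends only on $Q$ and $\mathit{Acc}$, and not on $F$ or $\delta$. Taking as initial states the pairs $(S,d_I)$ with $S\cap Q_I=\emptyset$ gives, by the same proof, an unambiguous automaton for the complement among thin coalgebras. The characterisation in [5] of the languages of finite coherent algebras is a separate result, which we neither use nor reprove. We have not tried to minimise the size of $\mathcal D$, which is the natural next question for applications to model checking.
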